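\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\numberwithin{equation}{section}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\K{\mathcal K}
\def\Sm{\mathcal S}
\def\eps{\varepsilon}

\title{Descriptive Complexity of Smoothability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A homeomorphism of a manifold is $C^r$-smoothable if it is topologically conjugate to a $C^r$ diffeomorphism. We show that in dimension at least three there is no Borel criterion for smoothability: on every closed manifold of such dimension, and for all $0\le q<r\le\infty$, the $C^r$-smoothable maps form a complete analytic subset of the group of $C^q$ diffeomorphisms. The proof assigns to each compact set $K$ in an interval a $C^q$ diffeomorphism that is $C^\infty$-smoothable if $K$ is uncountable and is not $C^{q+1}$-smoothable if $K$ is countable. It relies on a system of linear equations that the topological dynamics imposes on the derivative along an arc of fixed points. We also treat flows up to topological equivalence in dimension at least four.
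\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, smooth means $C^\infty$, and $M$ is a smooth compact manifold without boundary. For $r\in\{1,2,\dots,\infty\}$, let $\Diff^r(M)$ be the group of $C^r$ diffeomorphisms of $M$ with the $C^r$ topology, and let $\Diff^0(M)$ be the group of homeomorphisms with the uniform topology. These are Polish spaces. A homeomorphism $f$ of $M$ is \textbf{$C^r$-smoothable} if $hfh^{-1}$ lies in $\Diff^r(M)$ for some homeomorphism $h$. For $0\le q<r\le\infty$, we write
\begin{equation*}
\Sm^{q,r}(M)=\{f\in\Diff^q(M): f \text{ is } C^r\text{-smoothable}\}.
\end{equation*}
Smoothability depends only on the topological dynamics of $f$, and the smoothing problem asks how it can be recognized from that dynamics.

In low dimension there are classical answers. By Denjoy's theorem \cite{De}, a circle homeomorphism without periodic points is $C^2$-smoothable exactly when it is minimal. Gutierrez \cite{Gu} proved that every continuous flow on a closed surface is topologically equivalent to a $C^1$ flow, and that it is equivalent to a smooth flow exactly when each of its minimal sets is a point, a closed orbit, or a torus. Harrison \cite{H1,H2} constructed $C^q$ diffeomorphisms that are not $C^{q+1}$-smoothable, for every $q$ and in every dimension other than one and four, and Freedman and He \cite{FH} supplied dimension four. For the class of homeomorphisms that she considered, Harrison also found a criterion: a certain topological invariant with values in $[0,\infty]$ is finite if and only if the map is $C^r$-smoothable \cite{H2}.

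Descriptive set theory gives a precise way to ask whether a general criterion exists. Suppose that a condition can be tested by a countable process starting from approximate values of the map, as one tests minimality or the finiteness of topological entropy. Then the maps satisfying it form a Borel set. We therefore pose the smoothing problem in the following form.

\begin{ques}\label{mainQues}
Is there a Borel criterion for smoothability? That is, is $\Sm^{q,r}(M)$ a Borel subset of $\Diff^q(M)$?
\end{ques}

The same standard has been applied to classification problems. Foreman, Rudolph, and Weiss \cite{FRW} showed that isomorphism of ergodic transformations is not Borel, and Foreman and Gorodetski \cite{FG} and Peng \cite{P} proved anti-classification theorems for topological conjugacy of diffeomorphisms. The latter results compare two maps that are already smooth, and they do not decide Question \ref{mainQues}. We answer that question in every dimension at least three and for every pair of differentiability classes.

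\begin{thm}\label{mainThm}
If $\dim M\ge3$ and $0\le q<r\le\infty$, then $\Sm^{q,r}(M)$ is a complete analytic subset of $\Diff^q(M)$. In particular, it is not Borel.
\end{thm}

For each $q$, one family of examples serves for all $r$. Let $\K$ be the space of non-empty compact subsets of $[1,2]$, with the Hausdorff metric.

\begin{thm}\label{familyThm}
Let $\dim M\ge3$, and let $q\ge0$ be an integer. There is a continuous map $K\mapsto f_K$ from $\K$ to $\Diff^q(M)$ such that
\begin{enumerate}
\item if $K$ is uncountable, then $f_K$ is $C^\infty$-smoothable;
\item if $K$ is countable, then $f_K$ is not topologically conjugate to a $C^{q+1}$ diffeomorphism of any smooth manifold.
\end{enumerate}
\end{thm}

When $q=0$ the maps $f_K$ are bi-Lipschitz, and in dimension three they are smooth except at two points. Corollary \ref{rankCor} shows that any Borel obstruction to smoothability fails to detect $f_K$ once the Cantor-Bendixson rank of the countable set $K$ is large enough. Corollary \ref{flowCor} shows that Gutierrez's theorem has no Borel analogue in any dimension at least four. Our method does not apply to surface homeomorphisms, for which Question \ref{mainQues} is left open.

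Let us describe the proof for $q=0$ in dimension three. The map $f_K$ fixes an axis pointwise and rotates around it. If $f_K$ is conjugate to a $C^1$ diffeomorphism, then the derivative of that diffeomorphism defines a continuous angle function along the axis. Nearby orbits drift along the axis, so their winding numbers reveal certain \textit{averages} of the angle function, but not its individual values. We choose the drift so that these averages prescribe the increments of the angle over every interval that misses $K$. If $K$ is countable, then the equations have no continuous solution. If $K$ is uncountable, then a devil's staircase carried by $K$ provides one. This solution becomes smooth after a reparametrization of the axis, and it is realized by a smooth conjugate of $f_K$.

The comparison of winding numbers with the rotation of the derivative goes back to Na\u{\i}shul' \cite{N} for planar fixed points, and to Gambaudo and P\'ecou \cite{GP} for invariant tori of codimension two. In those works it shows that a rotation number is a topological invariant. The passage from Theorem \ref{familyThm} to Theorem \ref{mainThm} uses a theorem of Hurewicz, which Darji and Garc\'{\i}a-Ramos \cite{DG} have applied in a similar way to completely positive entropy.

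\section{Preliminaries}

\subsection{Analytic Sets}

Our reference for descriptive set theory is \cite{Ke}. A subset of a Polish space is \textbf{analytic} if it is the image of a Polish space under a continuous map. An analytic set $A$ is \textbf{complete} if every analytic subset of a zero-dimensional Polish space is the preimage of $A$ under a continuous map. A complete analytic set is not Borel. We use two classical results, found in \cite[Theorem 27.5]{Ke} and \cite[Sections 34 and 35]{Ke}.

\begin{thm}[Hurewicz]\label{Hurewicz}
The uncountable sets form a complete analytic subset of $\K$.
\end{thm}

\begin{thm}[Boundedness]\label{boundedness}
If an analytic subset of $\K$ consists of countable sets, then the Cantor-Bendixson ranks of its members are bounded by a countable ordinal.
\end{thm}

\subsection{Coordinates and Tempered Functions}

Fix $d\ge3$. We write points of $\R^d=\R\times\C\times\R^{d-3}$ as $(x,z,y)$, and we call $Z=\{z=0\}$ the \textbf{axis}. Off the axis we put
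\begin{equation*}
z=e^{-s+2\pi i\theta},\qquad s\in\R,\quad \theta\in\R/\Z .
\end{equation*}
The vector fields $\partial_s$ and $\partial_\theta$ are given by $\dot z=-z$ and $\dot z=2\pi iz$. Thus they are smooth on $\R^d$ and vanish on $Z$. We identify functions of $(x,s)$ with the corresponding functions on $\R^d\setminus Z$.

Fix a smooth function $\eta:\R\to[0,1]$ that equals $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$. Fix also a smooth function $L:\R\to\R$ that vanishes on $[0,1]$ and satisfies $L(s+2)=L(s)+2$. Let
\begin{equation*}
\eps(s)=e^{-L(s)^2},\qquad \delta(s)=\frac1{2+e^s}.
\end{equation*}
Note that $\eps$ is constant on $[2k,2k+1]$ for each integer $k$, and that $\delta$ is decreasing and less than $\frac12$.

\begin{defn}
A smooth function $F(x,s)$ on $\R^2$ is \textbf{tempered} if each of its partial derivatives, including $F$ itself, is bounded on $\R\times[0,\infty)$ by $Ce^{Cs}$, where $C$ may depend on the derivative.
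\end{defn}

Sums, products, and derivatives of tempered functions are tempered. So is the reciprocal of a tempered function with a positive lower bound.

\begin{lem}\label{flatLem}
Let $F$ be tempered.
\begin{enumerate}
\item The function $\eps F$, extended by zero on $Z$, is smooth on $\R^d$. If the functions $F_n$ are tempered with uniform constants and $F_n\to F$ in $C^\infty_{\mathrm{loc}}(\R^2)$, then $\eps F_n\to\eps F$ in $C^\infty_{\mathrm{loc}}(\R^d)$.
\item If $\sigma$ is tempered and $\partial_x\sigma\ge0$, then $F$ is also tempered as a function of $(X,s)$, where $X=x+\sigma(x,s)$.
\end{enumerate}
\end{lem}
\begin{proof}
The Cartesian derivatives of order $n\ge1$ of $s=-\log|z|$ are $O(e^{ns})$. Hence, for $s\ge0$, each Cartesian derivative of $\eps F$ is bounded by $Ce^{Cs-s^2}$ for some $C$. This bound tends to zero faster than any power of $|z|$, which proves (1). Statement (2) follows from the chain rule and the inequality $\partial_xX\ge1$.
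\end{proof}

\section{Rotation Around the Axis}\label{rotation}

In this section $f$ is a homeomorphism of $\R^d$ that fixes every point of $Z$. We suppose that $N$ is a smooth $d$-manifold, that $h:\R^d\to N$ is a homeomorphism onto an open set, and that $g$ is a $C^r$ diffeomorphism of $N$, with $r\ge1$ and $g\circ h=h\circ f$. No regularity of $h$ is assumed, so $h(Z)$ could a priori be wildly embedded.

\begin{defn}
A point $p$ of $h(Z)$ is \textbf{rotating} if $Dg(p)$ has a non-real eigenvalue.
\end{defn}

The rotating points form an open subset of $h(Z)$. The following observation, in the spirit of Shub and Sullivan \cite{SS}, will provide a first rotating point.

\begin{lem}\label{periodThree}
If $p\in h(Z)$ is a limit of points of least period $3$ for $g$, then $p$ is rotating.
\end{lem}
\begin{proof}
Work in a chart at $p$, and let $A=Dg(p)$. Let $p_n\to p$ have least period $3$, and put $v_n=g(p_n)-p_n\ne0$. Since $g$ is $C^1$,
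\begin{equation*}
0=g^3(p_n)-p_n=(1+A+A^2)v_n+o(|v_n|).
\end{equation*}
Hence $1+A+A^2$ is singular, and $e^{2\pi i/3}$ is an eigenvalue of $A$.
\end{proof}

\begin{lem}\label{chartLem}
Let $p$ be rotating, let $\lambda$ be a non-real eigenvalue of $Dg(p)$, and let $\Lambda:T_pN\to\C$ be a non-zero real-linear map with $\Lambda\circ Dg(p)=\lambda\Lambda$. Then there is a $C^r$ chart $\xi=(\xi',\xi'')\in\R^{d-2}\times\C$ centered at $p$, with $d\xi''(p)=\Lambda$, in which $h(Z)$ is the set $\{\xi''=0\}$ and
\begin{equation}\label{normalForm}
g(\xi)=(\xi',\lambda\xi'')+o(|\xi''|)\quad\text{as }\xi\to0 .
\end{equation}
In particular, $\lambda$ and $\bar\lambda$ are simple eigenvalues, and the remaining eigenvalues equal $1$.
\end{lem}
\begin{proof}
The image of $\Lambda$ is invariant under multiplication by $\lambda$, so $\Lambda$ is onto. In a smooth chart centered at $p$, define $\xi''(v)=\Lambda(g(v)-v)/(\lambda-1)$. This function is $C^r$, and its derivative at $p$ is $\Lambda$. Near $p$, its zero set is therefore a $C^r$ manifold of dimension $d-2$, and it contains all nearby points of $h(Z)$. By invariance of domain, it coincides with $h(Z)$ near $p$. It follows that $Dg(p)$ is the identity on $\ker\Lambda$.

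Let $\xi'$ be the projection onto $\ker\Lambda$ along the invariant plane associated to $\lambda$ and $\bar\lambda$. In the chart $(\xi',\xi'')$ we have $g(\xi',0)=(\xi',0)$ and $Dg(0)\xi=(\xi',\lambda\xi'')$. The mean value inequality now gives (\ref{normalForm}).
\end{proof}

Suppose in addition that there is a continuous function $\alpha:\R^d\setminus Z\to\C$ with
\begin{equation}\label{alphaEqn}
z\circ f=e^{2\pi i\alpha}\,z .
\end{equation}

\begin{lem}[Winding Lemma]\label{windingLem}
Let $J=[-c,c]\times\{0\}\times\{y\}$, and suppose that every point of $h(J)$ is rotating. Then there is a continuous function $\omega:[-c,c]\to\C$ such that
\begin{enumerate}
\item $e^{2\pi i\omega(x)}$ is an eigenvalue of $Dg(h(x,0,y))$ for each $x$;
\item if $\rho_k\to0$ and $\mu_k$ is an $f$-invariant probability measure supported on a compact subset of $[-c,c]\times\{0<|z|\le\rho_k\}\times\{y\}$, then
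\begin{equation*}
\lim_k\int\bigl(\alpha-\omega(x)\bigr)\,d\mu_k=0 .
\end{equation*}
\end{enumerate}
\end{lem}
\begin{proof}
For $p$ in $h(J)$, let $\lambda(p)$ be the eigenvalue of $Dg(p)$ in the upper half-plane. It is simple, so its complex eigen-covectors form a continuous line bundle over the arc $h(J)$. Choose a nowhere vanishing section of this bundle, and extend it to a continuous complex $1$-form $\Lambda$ on $N$. Using a smooth Riemannian metric, define a continuous function near $h(J)$ by
\begin{equation*}
\zeta(v)=\Lambda_v\bigl(\exp_v^{-1}g(v)\bigr).
\end{equation*}
In the chart of Lemma \ref{chartLem} at a point $p$ of $h(J)$, the vector $\exp_\xi^{-1}g(\xi)$ equals $g(\xi)-\xi+o(|g(\xi)-\xi|)$. Thus (\ref{normalForm}) gives
\begin{equation}\label{zetaEqn}
\zeta(\xi)=(\lambda(p)-1)\,\xi''+o(|\xi''|)\quad\text{as }\xi\to0 .
\end{equation}
Hence near $p$ the function $\zeta$ has no zeros off $h(Z)$, and $\zeta(g(v))/\zeta(v)\to\lambda(p)$ as $v\to p$ with $v\notin h(Z)$.

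Let $W$ be a thin neighborhood of $J$ that is the product of an open interval, a disc, and a ball. Then $W\setminus Z$ is homotopy equivalent to a circle. On this set we may therefore write
\begin{equation*}
\zeta\circ h=z^ne^{2\pi iG},
\end{equation*}
where $n$ is an integer and $G:W\setminus Z\to\C$ is continuous. By (\ref{zetaEqn}), the function $\zeta$ winds exactly once along a small circle $\{\xi'=0,\ |\xi''|=\mathrm{const}\}$, and this circle lies in $h(W\setminus Z)$. So $n$ divides $1$. If $n=-1$, we replace $\lambda$, $\Lambda$, and $\zeta$ by their complex conjugates. Thus we may assume that $n=1$.

The function $F=\alpha+G\circ f-G$ is defined and continuous at all points off $Z$ that are close enough to $J$, and
\begin{equation*}
e^{2\pi iF}=\frac{\zeta\circ g\circ h}{\zeta\circ h}.
\end{equation*}
At each point $(x,0,y)$ of $J$, the right side has the non-zero limit $\lambda(h(x,0,y))$. A small ball about this point remains connected when $Z$ is removed, so $F$ itself has a limit $\omega(x)$ there. This proves (1). Since the limit exists at every point of $J$, it extends $F$ continuously to $J$. By compactness of $J$, the difference $F-\omega(x)$ tends to zero uniformly on $\supp\mu_k$. Finally, invariance gives $\int F\,d\mu_k=\int\alpha\,d\mu_k$ for large $k$, which proves (2).
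\end{proof}

\section{Construction of the Examples}\label{construction}

Fix an integer $q\ge0$. For each $K$ in $\K$ we construct a vector field on $\R^d$. It is the sum of a rotation around the axis, which does not depend on $K$, and a slow drift in the $(x,s)$-plane.

\subsection{The Angle Function}

Let $\kappa=1/100$. Choose a smooth odd function $b:\R\to[-\frac1{20},\frac1{20}]$ with $b(x)=\kappa x$ for $|x|\le4$ and $b(x)=0$ for $|x|\ge5$.

Let $6=x_1<x_2<\cdots$ be a sequence converging to $7$, such that $\ell_n=x_{n+1}-x_n$ is a constant multiple of $1/(n\log^2(n+1))$. Let $\beta:\R\to[0,\frac1{20}]$ be smooth and supported in $[\frac14,\frac34]$, with $\beta(\frac12)=\frac1{20}$. For $x\ge0$, put
\begin{equation*}
P(x)=\sum_{n\ge1}n^{-q}\beta\Bigl(\frac{x-x_n}{\ell_n}\Bigr),\qquad
\widetilde P(x,s)=\sum_{n\ge1}n^{-q}\beta\Bigl(\frac{x-x_n}{\ell_n}\Bigr)\eta\Bigl(\frac{e^{-s}}{\ell_n}\Bigr),
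\end{equation*}
and extend both functions to be odd in $x$. The second sum is locally finite, so $\widetilde P$ is smooth on $\R^2$. As $s\to\infty$, it converges to $P$ pointwise and boundedly, and on each compact subset of $\R\setminus\{\pm7\}$ it is eventually equal to $P$. The \textbf{angle function} is
\begin{equation*}
a(x,s)=\tfrac13+b(x)+\widetilde P(x,s).
\end{equation*}

\begin{lem}\label{angleLem}
The vector field $a\,\partial_\theta$, extended by zero on $Z$, is $C^q$ and locally Lipschitz on $\R^d$. It is smooth off the set $\{x=\pm7,\ z=0\}$.
\end{lem}
\begin{proof}
Only the function $z\widetilde P$ requires attention. For $x\ge0$ it is the sum of the terms
\begin{equation*}
n^{-q}\ell_n\,B\Bigl(\frac{x-x_n}{\ell_n},\frac z{\ell_n}\Bigr),\quad\text{where } B(x,z)=z\,\beta(x)\eta(|z|).
\end{equation*}
These terms are smooth, and their supports are disjoint and accumulate only on $\{x=7,\ z=0\}$. The derivatives of order $j$ of the $n$-th term are $O(n^{-q}\ell_n^{1-j})$. This quantity tends to zero for $j\le q$ and is bounded for $j=1$.
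\end{proof}

We will also need the function
\begin{equation*}
Q(x)=b(x+1)-b(x)-P(x),\qquad x>2 .
\end{equation*}
It equals $\kappa$ on $(2,3]$ and vanishes on $[7,\infty)$.

\subsection{The Cellular Field}

Let $\chi(x)=\exp(-1/(64-x^2))$ for $|x|<8$, and let $\chi(x)=0$ otherwise. Let $H(x,s)=\chi(x)\sin\pi s$, and let $V=V^x\partial_x+V^s\partial_s$ be its Hamiltonian vector field:
\begin{equation*}
V^x=\pi\chi(x)\cos\pi s,\qquad V^s=-\chi'(x)\sin\pi s .
\end{equation*}
The field $V$ vanishes for $|x|\ge8$. For each integer $n$, the segment $(-8,8)\times\{n\}$ is an orbit. The cell $(-8,8)\times(n,n+1)$ consists of the rest point $(0,n+\frac12)$, called its \textbf{center}, and the closed orbits $\{|H|=\chi(c)\}$ for $0<c<8$. Such an orbit projects onto $[-c,c]$, and it crosses the line $s=n+\frac12$ transversally at $x=\pm c$.

\subsection{Tests}

For each rational $c$ in $(0,8)$, consider the following linear spaces of smooth real functions $u$ with compact support in $(-c,c)$:
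\begin{itemize}
\item[(A)] the even functions;
\item[(B)] for each compact interval $I\subset(0,\min(3,c))$ with rational endpoints, the functions supported in $I$ with $\int u\,dx=0$;
\item[(C)] if $c>2$, the functions supported in $(2,c)\setminus\{7\}$ with $\int uQ\,dx=0$.
\end{itemize}
In each of these countably many spaces, choose a countable $L^1$-dense subset that contains $0$.

\begin{defn}
A \textbf{test} $T$ is one of the chosen functions $u$, labeled by the space from which it was chosen. Thus a test has a \textbf{width} $c$, a type, and, in type (B), an interval $I$.
\end{defn}

Given a test $T$, choose $c'$ in $(0,c)$ with $\supp u\subset[-c',c']$. Choose a smooth function $j_T$ with compact support in $(0,\chi(c'))$ and with $j_T(\chi(c))>0$. Define
\begin{equation*}
w_T(x,s)=\begin{cases}u(x)\,j_T(H(x,s))\,V^x(x,s),&\text{if } 0<s<\frac12,\\ 0,&\text{otherwise.}\end{cases}
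\end{equation*}
Where $w_T\ne0$, the number $\sin\pi s=H/\chi(x)$ stays in a compact subset of $(0,1)$. Hence $w_T$ is smooth, with compact support in $(-8,8)\times(0,\frac12)$. After scaling $j_T$, we have $|w_T|\le\frac12$. If $t$ denotes time along an orbit of $V$ in the strip $0<s<\frac12$, then
\begin{equation}\label{wdt}
w_T\,dt=j_T(H)\,u(x)\,dx ,
\end{equation}
and $j_T(H)$ is constant along the orbit.

Now choose a sequence $(T_k)_{k\ge1}$ in which every test occurs infinitely often, such that
\begin{itemize}
\item[(i)] for each $n$, we have $\|w_{T_k}\|_{C^n}=O(k)$;
\item[(ii)] if $T_k$ has type (C) and function $u$, then $x\ge2+\delta(s)$ and $\widetilde P(x,s)=P(x)$ whenever $x\in\supp u$ and $s\ge2k$.
\end{itemize}
To obtain such a sequence, enumerate the tests, and allow the $n$-th test $T$ in position $k$ only if $\|w_T\|_{C^n}\le k$ and (ii) holds. Every test is allowed in all sufficiently late positions, and a test with $u=0$ is allowed in every position.

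For $K$ in $\K$, let $\gamma_k(K)=1$ if $T_k$ has type (A) or (C). If $T_k$ has type (B) and interval $I$, let
\begin{equation*}
\gamma_k(K)=\min\bigl(1,\ \max(0,\ \dist(I,K)-\delta(2k))\bigr).
\end{equation*}
These weights depend continuously on $K$, and $K$ enters the construction only through them.

\subsection{The Flows}

Define
\begin{equation*}
m_K(x,s)=1+\sum_{k\ge1}\gamma_k(K)\,w_{T_k}(x,s-2k),\qquad V_K=\frac{\eps}{m_K}\,V .
\end{equation*}
The terms of the sum have disjoint supports, so $\frac12\le m_K\le\frac32$. Let
\begin{equation*}
\Xi(x,z,y)=\eta(|x|/20)\,\eta(|z|)\,\eta(|y|),\qquad Y_K=\Xi\cdot(V_K+a\,\partial_\theta),
\end{equation*}
with $Y_K=0$ on $Z$. Note that $\Xi=1$ when $|x|\le10$ and $|z|,|y|\le\frac12$.

\begin{prop}\label{flowProp}
The field $Y_K$ is $C^q$ and Lipschitz, and its support lies in a compact set independent of $K$. The time-one map $f_K$ of its flow $(\varphi_K^t)$ fixes $Z$ pointwise and depends continuously on $K$ in the $C^q$ topology.
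\end{prop}
\begin{proof}
By (i), the components of $V/m_K$ are tempered, with constants independent of $K$. They depend continuously on $K$ in $C^\infty_{\mathrm{loc}}(\R^2)$. By Lemma \ref{flatLem}, the field $\Xi V_K$ is smooth on $\R^d$ and depends continuously on $K$ in the $C^\infty$ topology. The remaining term $\Xi a\,\partial_\theta$ does not depend on $K$ and is covered by Lemma \ref{angleLem}. The last assertion is then the usual continuous dependence of a flow on its generator; for $q=0$ it follows from Gronwall's inequality.
\end{proof}

\section{Smoothing for Uncountable Sets}

\begin{thm}\label{smoothingThm}
If $K$ is uncountable, then a compactly supported homeomorphism of $\R^d$ conjugates $(\varphi_K^t)$ to the flow of a smooth, compactly supported vector field.
\end{thm}

Fix an uncountable $K$. It contains a Cantor set, so it carries a non-atomic probability measure $\nu$. Let $S$ be a smooth, odd, non-decreasing function on $\R$ that equals $\frac12$ on $[1,\infty)$, and put
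\begin{equation*}
\sigma(x,s)=\int\Bigl[S\Bigl(\frac{x-p}{\delta(s)}\Bigr)+S\Bigl(\frac{x+p}{\delta(s)}\Bigr)\Bigr]\,d\nu(p).
\end{equation*}
This function is tempered, odd and non-decreasing in $x$, and bounded by $1$ in absolute value. It vanishes for $|x|\le\frac12$, and it equals $1$ for $x\ge2+\delta(s)$. Since $\nu$ has no atoms, $\sigma(\cdot,s)$ converges uniformly as $s\to\infty$ to the continuous function
\begin{equation*}
\sigma_\infty(x)=\sgn(x)\,\nu([0,|x|]).
\end{equation*}

We will take $X=x+\sigma$ as a new coordinate and replace the angle function by $\frac13+b(X)$. The difference between the new and the old angle functions is
\begin{equation*}
\Delta(x,s)=b(x+\sigma(x,s))-b(x)-\widetilde P(x,s).
\end{equation*}
This function is smooth on $\R^2$ and odd in $x$. It vanishes for $|x|\le\frac12$ and for $|x|\ge7$, and it equals $\kappa\sigma$ for $|x|\le3$.

\begin{lem}\label{cohomLem}
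There is a smooth function $\psi$ on $\R^2$ with $V_K\psi=\Delta$.
\end{lem}
\begin{proof}
We must solve $V\psi=F$, where $F=m_K\Delta/\eps$. Let
\begin{equation*}
\Sigma=\{s\in\Z+\tfrac12\}\cup\{|x|\ge7\}.
\end{equation*}
Every orbit of $V$ meets $\Sigma$. We claim that $\int F\,dt=0$ along every orbit segment with both ends in $\Sigma$.

Since $F$ vanishes at the centers and for $|x|\ge7$, it suffices to consider a component $\Gamma$ of the part of an orbit lying outside $\Sigma$. Such a component is a level set of $H$ in a rectangle $(-7,7)\times(n-\frac12,n+\frac12)$. It is the graph of an even function $s(x)$ over a symmetric interval, and it is traversed in finite time. Along $\Gamma$, the functions $\eps$ and $V^x$ are even in $x$, while $\Delta$ is odd. Hence $\int_\Gamma(\Delta/\eps)\,dt=0$.

It remains to consider the contribution of $m_K-1$. It vanishes unless $n=2k$ with $k\ge1$ and the value $E$ of $H$ on $\Gamma$ lies in $\supp j_{T_k}$. In that case $\Gamma$ lies in the strip $2k<s<2k+\frac12$, on which $\eps$ is constant. Moreover, its projection contains $(-7,7)\cap\supp u$, where $u$ is the function of $T_k$. By (\ref{wdt}), the contribution is
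\begin{equation*}
\frac{\gamma_k(K)\,j_{T_k}(E)}{\eps(2k)}\int_\Gamma u(x)\,\Delta(x,s(x))\,dx .
\end{equation*}
In type (A), the integrand is odd. In type (B), either $\gamma_k(K)=0$ or $\dist(I,K)>\delta(2k)$. In the latter case $\Delta=\kappa\sigma$ is constant on $I\times[2k,\infty)$, and $\int u\,dx=0$. In type (C), condition (ii) gives $\Delta=Q$ on the support of $u$; since $Q$ vanishes on $[7,\infty)$, the integral is $\int uQ\,dx=0$. This proves the claim.

Let $(v^t)$ be the flow of $V$. For $p$ in $\R^2$, choose $\tau$ with $v^\tau(p)\in\Sigma$, and put
\begin{equation*}
\psi(p)=-\int_0^\tau F(v^t(p))\,dt .
\end{equation*}
By the claim, this number does not depend on $\tau$, and clearly $V\psi=F$. We check smoothness at $p$. If $p$ is a center, then nearby orbits stay in $\{|x|<\frac12\}$, so $\psi=0$ near $p$. If $p$ lies on a closed orbit, then this orbit crosses a line $s=n+\frac12$ transversally, so $\tau$ can be chosen smoothly near $p$. Every other orbit meets the open set $\{|x|>7\}$, and then $\tau$ can be chosen constant near $p$.
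\end{proof}

No bound on $\psi$ is needed, because a rotation by an arbitrary angle is continuous at the axis.

\begin{proof}[Proof of Theorem \ref{smoothingThm}]
Let $\Xi':\R^d\to[0,1]$ be a smooth, compactly supported function of $(x,|z|,y)$ that equals $1$ near $\supp\Xi$ and satisfies $|\partial_x\Xi'|\le\frac12$. Define
\begin{equation*}
h(x,z,y)=\begin{cases}\bigl(x+\Xi'\sigma,\ e^{2\pi i\,\Xi'\psi}z,\ y\bigr),&\text{if } z\ne0,\\ \bigl(x+\Xi'\sigma_\infty,\ 0,\ y\bigr),&\text{if } z=0.\end{cases}
\end{equation*}
The map $h$ preserves $|z|$ and $y$, and it is continuous because $\sigma\to\sigma_\infty$ uniformly. Its first coordinate increases in $x$ with slope at least $\frac12$, both off $Z$ and, by passing to the limit, on $Z$. Therefore $h$ is a compactly supported homeomorphism, and it restricts to a smooth diffeomorphism of $\R^d\setminus Z$.

Let $Y'=h_*Y_K$ off $Z$, and let $Y'=0$ on $Z$. Near $\supp\Xi$ the new coordinates are $X=x+\sigma$, $s$, $\Theta=\theta+\psi$, and $y$. By Lemma \ref{cohomLem}, the field $Y'$ is given by
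\begin{equation*}
\dot X=\Xi\,V_K(x+\sigma),\qquad \dot s=\Xi\,V_K(s),\qquad \dot\Theta=\Xi\,(a+\Delta)=\Xi\,\bigl(\tfrac13+b(X)\bigr),\qquad\dot y=0 .
\end{equation*}
Since $|X|=|x|+1$ for $|x|\ge3$, we have
\begin{equation*}
\Xi=\eta\bigl((|X|-1)/20\bigr)\,\eta(|z|)\,\eta(|y|),
\end{equation*}
which is smooth in the new Cartesian coordinates. Thus the rotational part of $Y'$ is smooth. Each of $V_K(x+\sigma)$ and $V_K(s)$ is the product of $\eps$ and a tempered function of $(x,s)$. By both parts of Lemma \ref{flatLem}, these functions extend smoothly by zero across $Z$ in the new coordinates.

Hence $Y'$ is smooth on $\R^d$. The map $h$ conjugates the flows of $Y_K$ and $Y'$ off $Z$, and both flows fix $Z$ pointwise.
\end{proof}

\section{The Obstruction for Countable Sets}

\begin{thm}\label{obstructionThm}
Let $K$ be countable, and let $h$ be a homeomorphism of $\R^d$ onto an open subset of a smooth manifold $N$. Then no $C^{q+1}$ diffeomorphism $g$ of $N$ satisfies $g\circ h=h\circ f_K$.
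\end{thm}

For the rest of this section, suppose that such a $g$ exists. The results of Section \ref{rotation} apply to $f=f_K$, and (\ref{alphaEqn}) holds with
\begin{equation*}
\alpha=\int_0^1(\Xi a)\circ\varphi_K^t\,dt+\frac{i}{2\pi}\,(s\circ f_K-s).
\end{equation*}
For a flow-invariant probability measure $\mu$ with compact support in $\{\Xi=1\}\setminus Z$, it follows that
\begin{equation}\label{meanAngle}
\int\alpha\,d\mu=\int a\,d\mu .
\end{equation}
At a rotating point $h(x,0,y)$, let $\lambda(x,y)$ be the eigenvalue of $Dg$ in the upper half-plane. We first compute $\lambda$ on a symmetric arc of rotating points, and then show that this arc can be prolonged.

\begin{lem}\label{forcedLem}
Let $|y|<\frac12$, and let $c\in(0,8)$ be rational. Suppose that $h(x,0,y)$ is rotating for all $x$ in $[-c,c]$. Then for $x$ in $(-c,c)\setminus\{\pm7\}$,
\begin{equation}\label{forcedEqn}
\lambda(x,y)=\exp\bigl(2\pi i\,(\tfrac13+b(x)+P(x))\bigr).
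\end{equation}
\end{lem}
\begin{proof}
Let $\omega$ be given by the Winding Lemma, and put
\begin{equation*}
R=\omega-\tfrac13-b-P .
\end{equation*}
This function is bounded on $[-c,c]$ and continuous off $\{\pm7\}$. Since $\frac13+b+P$ takes its values in $[\frac13-\frac1{20},\frac13+\frac1{20}]\subset(0,\frac12)$, it suffices to show that $R=0$ on $(-c,c)\setminus\{\pm7\}$.

Let $\Gamma$ be the closed orbit $\{H=\chi(c),\ 0<s<1\}$, parametrized by the time $t$ of $V$. Fix a test $T$ of width $c$ and function $u$, and let $k$ tend to infinity through the indices with $T_k=T$. Then $\gamma_k(K)$ converges to a number $\gamma$, which is positive unless $T$ has type (B) and its interval meets $K$.

The translate $\Gamma+(0,2k)$ is a closed orbit of $V_K$. Since $\eps$ is constant on it, its invariant measure is proportional to $(1+\gamma_k(K)w_T)\,dt$. Take the product of this measure with Lebesgue measure in $\theta$ and the point mass at $y$, and normalize. The result is invariant under $(\varphi_K^t)$ and supported in $\{\Xi=1\}$. The Winding Lemma and (\ref{meanAngle}) give
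\begin{equation*}
\int_\Gamma\bigl(\omega(x)-a(x,s+2k)\bigr)\bigl(1+\gamma_k(K)\,w_T\bigr)\,dt\longrightarrow0 .
\end{equation*}
By bounded convergence and (\ref{wdt}), we obtain
\begin{equation*}
\int_\Gamma R\,dt+\gamma\,j_T(\chi(c))\int uR\,dx=0 .
\end{equation*}
A test with $u=0$ shows that the first term vanishes. Hence $\int uR\,dx=0$ whenever $\gamma>0$. By density, this equation holds for all $u$ in the spaces (A) and (C) of width $c$, and for all $u$ in those spaces (B) of width $c$ whose interval misses $K$.

The space (A) shows that $R$ is odd off $\{\pm7\}$. In particular, $R(0)=0$. The spaces (B) show that $R$ is constant on each component of $(0,\min(3,c))\setminus K$. Since $K$ is countable, $R$ takes only countably many values on $[0,\min(3,c))$. It is continuous there, so it vanishes identically on this interval.

If $c\le2$, we are done. If $c>2$, then the space (C) shows that the functional $u\mapsto\int uR\,dx$ vanishes on the kernel of $u\mapsto\int uQ\,dx$, for $u$ supported in $(2,c)\setminus\{7\}$. So $R$ is a constant multiple of $Q$ on this set. On $(2,\min(3,c))$ we have $R=0$ and $Q=\kappa$. The constant is therefore zero.
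\end{proof}

\begin{lem}\label{prolongLem}
Let $|y|<\frac12$. Then $h(x,0,y)$ is rotating for all $x$ in $(-8,8)$, and (\ref{forcedEqn}) holds on $(-8,8)\setminus\{\pm7\}$.
\end{lem}
\begin{proof}
Over the center $(0,n+\frac12)$, for $n\ge1$, the field $Y_K$ equals $\frac13\partial_\theta$. Thus $(0,0,y)$ is a limit of points of least period $3$, and $h(0,0,y)$ is rotating by Lemma \ref{periodThree}.

Let $c_0$ be the supremum of the numbers $c<8$ such that $h(x,0,y)$ is rotating for $|x|\le c$. Then $c_0>0$, and Lemma \ref{forcedLem} gives (\ref{forcedEqn}) on $(-c_0,c_0)\setminus\{\pm7\}$. The right side of (\ref{forcedEqn}) stays in a compact subset of the open upper half-plane. By continuity of the characteristic polynomial, the points $h(\pm c_0,0,y)$ are rotating as well. Since the set of rotating points is open, we must have $c_0=8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{obstructionThm}]
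The eigenvalue $\lambda$ is continuous on the set of rotating points, and $b=0$ on $(5,8)$. By Lemma \ref{prolongLem},
\begin{equation}\label{PEqn}
P(x)=\frac{\arg\lambda(x,y)}{2\pi}-\frac13\qquad\text{for } x\in(5,8)\setminus\{7\},\ |y|<\tfrac12 .
\end{equation}
If $q=0$, then $P$ has no limit at $7$, and we have a contradiction.

Suppose that $q\ge1$. Then $P$ is continuous, so (\ref{PEqn}) also holds at $x=7$. By Lemma \ref{chartLem}, the set $U=h(\{5<x<8,\ z=0,\ |y|<\frac12\})$ is a connected $C^{q+1}$ submanifold of $N$. The simple eigenvalue $\lambda$ is a $C^q$ function on $U$. Choose a $C^q$ path in $U$, parametrized by $[0,1]$, from $h(6,0,0)$ to $h(7,0,0)$. Let $x(t)$ be the first coordinate of its preimage under $h$. The function $x(t)$ is continuous, and (\ref{PEqn}) shows that $G(t)=P(x(t))$ is $C^q$.

For $n\ge2$, let $t_n$ and $t_n'$ be the first times at which $x(t)$ equals $x_n$ and $x_n+\ell_n/2$, respectively. Then $t_n<t_n'<t_{n+1}$. Since $P$ vanishes near $x_n$, the function $G$ vanishes near $t_n$. Taylor's formula gives
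\begin{equation*}
\tfrac1{20}\,n^{-q}=G(t_n')\le\|G^{(q)}\|_\infty\,(t_n'-t_n)^q .
\end{equation*}
Thus the disjoint intervals $[t_n,t_n']\subset[0,1]$ have lengths bounded below by a positive multiple of $1/n$. This is impossible.
\end{proof}

\section{Smoothability on Manifolds}

\subsection{Results for Maps}

\begin{proof}[Proof of Theorem \ref{familyThm}]
Identify $\R^d$ with a coordinate ball in $M$, and extend $Y_K$ by zero. Proposition \ref{flowProp} gives a continuous map $K\mapsto f_K$ into $\Diff^q(M)$. The conjugacy of Theorem \ref{smoothingThm} extends by the identity, which proves (1). Statement (2) follows from Theorem \ref{obstructionThm}, applied to the restriction of a conjugacy to the ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainThm}]
The set $\Sm^{q,r}(M)$ is the projection of the closed set
\begin{equation*}
\{(f,h,g)\in\Diff^q(M)\times\Diff^0(M)\times\Diff^r(M): hf=gh\},
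\end{equation*}
so it is analytic. Its preimage under $K\mapsto f_K$ is the collection of uncountable sets in $\K$. It is therefore complete by Theorem \ref{Hurewicz}.
\end{proof}

\begin{cor}\label{rankCor}
Let $\dim M\ge3$, and let $\mathcal O$ be an analytic subset of $\Diff^q(M)$ that contains no $C^\infty$-smoothable map. Then there is a countable ordinal $\alpha$ such that $f_K\notin\mathcal O$ for every countable $K$ of Cantor-Bendixson rank greater than $\alpha$. In particular, no Borel set $\mathcal B$ satisfies $\Sm^{q,\infty}(M)\subset\mathcal B\subset\Sm^{q,q+1}(M)$.
\end{cor}
\begin{proof}
The set $\{K:f_K\in\mathcal O\}$ is analytic and consists of countable sets, so Theorem \ref{boundedness} applies. For the last statement, take $\mathcal O$ to be the complement of $\mathcal B$, and recall that the ranks of the countable sets in $\K$ are unbounded among the countable ordinals.
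\end{proof}

\subsection{Results for Flows}

Two flows are \textbf{topologically equivalent} if a homeomorphism carries the orbits of one onto the orbits of the other and preserves the direction of time. We give the set of continuous flows on a compact manifold the topology of uniform convergence on bounded time intervals.

\begin{cor}\label{flowCor}
Let $\dim M\ge3$. Every Borel set of continuous flows on $M\times\R/\Z$ that contains all flows topologically conjugate to smooth flows also contains a flow that is not topologically equivalent to any $C^1$ flow.
\end{cor}
\begin{proof}
Take $q=0$, and let $\Phi_K^t(p,\tau)=(\varphi_K^t(p),\tau+t)$. This flow depends continuously on $K$, and it is conjugate to a smooth flow when $K$ is uncountable. By Theorem \ref{Hurewicz}, the given Borel set contains $\Phi_K$ for some countable $K$. Suppose that this $\Phi_K$ is equivalent to a $C^1$ flow $\Psi$ on a manifold $N$. We construct a cross-section by Schwartzman's averaging argument \cite{Sc}.

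Lift $\Psi$ to the cover $\widehat N$ corresponding to $M\times\R$, and let $D$ be the deck transformation corresponding to $\tau\mapsto\tau+1$. The coordinate $\tau$ becomes a continuous function on $\widehat N$ that increases strictly along orbits and satisfies $\tau\circ D=\tau+1$. By compactness, $\tau\circ\Psi^1-\tau\ge3\rho$ for some $\rho>0$. Choose a smooth function $\tau_1$ with $|\tau_1-\tau|\le\rho$ and $\tau_1\circ D=\tau_1+1$. Then $\tau_2=\int_0^1\tau_1\circ\Psi^t\,dt$ is $C^1$, and its derivative along the flow is at least $\rho$.

Hence $\tau_2^{-1}(0)$ is a $C^1$ hypersurface that meets every orbit exactly once, transversally. The orbit space of $\widehat N$ is therefore a $C^1$ manifold, on which $D$ acts as a $C^1$ diffeomorphism. Topologically, this space is $M$ and this action is $f_K^{-1}$. Since every $C^1$ manifold has a compatible smooth structure, we have contradicted Theorem \ref{familyThm} (2).
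\end{proof}

\subsection{Open Questions}

The construction requires an axis of codimension two along which orbits can drift. On a surface such an axis is a point.

\begin{ques}
If $M$ is a surface, is $\Sm^{q,r}(M)$ Borel for some pair $q<r$?
\end{ques}

Our examples are bi-Lipschitz, and the obstruction is located at their fixed points. This leaves two further questions.

\begin{ques}
Is the set of homeomorphisms of $M$ that are topologically conjugate to bi-Lipschitz homeomorphisms Borel?
\end{ques}

\begin{ques}
Is there a Borel criterion for smoothability of minimal homeomorphisms?
\end{ques}

\end{document}
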